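\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\def\SO{{\rm SO}}
\def\R{\mathbb R}
\def\E{{\cal E}}
\def\H{{\cal H}}
\def\<{\langle}
\def\>{\rangle}
\def\vare{\varepsilon}
\def\Up{\Upsilon}

\title{A Short Proof of the Geometric Rigidity Inequality for Clamped Parabolic, Minimal and Ruled Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\begin{small}
{\bf Abstract}\quad Chen and Yao proved that the exponent of thickness in the Friesecke--James--M\"uller inequality for a clamped shell is at most $15/8$ when the middle surface is parabolic, and at most $11/6$ when it is minimal or ruled with negative curvature. We give one short proof for the three cases, and it yields the smaller exponent $8/5$. It uses the rigidity theorem on cells of size $h$ and integration by parts on the middle surface. No Korn inequality for shells, Lipschitz truncation or harmonic approximation is needed. For parabolic surfaces of class $C^3$, a few more lines give the optimal exponent $3/2$.
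\end{small}
\end{quote}

\section{Introduction and Main Results}

The rigidity theorem of Friesecke, James and M\"uller \cite{FJM02} bounds the distance of a deformation gradient from a single rotation by its distance from $\SO(3)$. On a thin body the constant blows up as the thickness tends to zero. The rate of blow-up governs the passage from three-dimensional elasticity to plate and shell theories \cite{FJM06,LMP}.

Let $M\subset\R^3$ be a $C^2$ surface with unit normal $n$, metric $g$, second fundamental form $\Pi=\nabla n$ and Gaussian curvature $\kappa$. For a Lipschitz region $S\subset\subset M$, put
$$S_h=\{\,x+tn(x)\mid x\in S,\ |t|<h\,\}.$$
Let $\H^1_0(S_h,\R^3)$ consist of the maps in $W^{1,2}(S_h,\R^3)$ that vanish on the lateral boundary, where $x\in\partial S$. We look for exponents $\mu$ for which there are $C,h_0>0$ such that
\begin{equation}\label{main}
\|\nabla u\|^2_{L^2(S_h)}\le Ch^{-\mu}\|\dist(\nabla u+I,\SO(3))\|^2_{L^2(S_h)}
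\end{equation}
for all $u\in\H^1_0(S_h,\R^3)$ and $0<h<h_0$. The value $\mu=2$ is always admissible, and it is optimal for plates. Chen and Yao \cite{CY25} lowered it in three cases.

\begin{itemize}
\item[(a)] $S$ is \emph{parabolic}: $\kappa=0$ and $\Pi\ne0$ on $\bar S$.
\item[(b)] $S$ is \emph{minimal}: $\kappa<0$ on $M$, $\tr\Pi=0$ near $\bar S$, and $S\subset\subset\tilde S$ for a non-characteristic region $\tilde S\subset M$ (see Section 2).
\item[(c)] $S$ is \emph{ruled} and $\kappa<0$ on $\bar S$. Here $S$ is parametrized one-to-one over an open rectangle by $\omega(s,r)=c(s)+r\delta(s)$. On the closed rectangle, $c,\delta$ are $C^2$ and $\omega_s,\omega_r$ are independent.
\end{itemize}
In (b), minimality is understood on a neighbourhood of $\bar S$, as it is in the proof of \cite[Lemma 4.10]{CY25}. It makes $M$ analytic there. We use only that $\tr\Pi=0$ on $S$ and that $M$ is $C^3$ near $\bar S$.

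Theorems 1.1 and 1.2 of \cite{CY25} give \eqref{main} with $\mu=15/8+\theta$ in case (a) and $\mu=11/6+\theta$ in cases (b) and (c), for every small $\theta>0$. Both are contained in our first result.

\begin{thm}\label{t1}
In each of the cases {\rm(a), (b), (c)}, inequality \eqref{main} holds with $\mu=8/5$.
\end{thm}

\begin{thm}\label{t2}
In case {\rm(a)}, suppose also that $M$ is $C^3$ near $\bar S$, or that $\kappa=0$ near $\bar S$. Then \eqref{main} holds with $\mu=3/2$.
\end{thm}

Linearizing \eqref{main} gives Korn's inequality with the same exponent, and $3/2$ is the optimal Korn exponent of a smooth parabolic shell \cite{GH,YaoP}. So the exponent in Theorem \ref{t2} cannot be lowered.

Both theorems come from an estimate on the middle surface. For $v\in W^{1,2}_0(S,\R^3)$, with differential $dv$, define the stretch of ${\rm id}+v$ by
\begin{equation}\label{eps}
\vare(x)=\max\big\{\,\big||Z+\nabla_Zv|-1\big|\ :\ Z\in T_xS,\ |Z|=1\,\big\}.
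\end{equation}

\begin{thm}\label{t3}
In each of the cases {\rm(a), (b), (c)}, there is $C>0$ such that
\begin{equation}\label{surf}
\|v\|_{L^2(S)}\le C\|\vare\|_{L^2(S)}^{\vartheta}\|dv\|_{L^2(S)}^{1-\vartheta}
\quad\mbox{for all}\quad v\in W^{1,2}_0(S,\R^3),
\end{equation}
with $\vartheta=1/4$. Under the assumptions of Theorem \ref{t2} one can take $\vartheta=1/3$.
\end{thm}

In particular, a $W^{1,2}$ isometry of $S$ that fixes $\partial S$ is the identity, which includes \cite[Theorem 1.4]{CY25}. Theorem 1.3 of \cite{CY25}, on the consequences of $\mu<2$ for a general surface, is a separate statement that we do not revisit.

The proof in \cite{CY25} replaces $u$ by a Lipschitz map and then by a harmonic one, whose derivatives are estimated up to order four. It then separates large from small energies, and treats the latter with the optimal Korn inequalities for shells \cite{GH,YaoP,YaoH}. None of these steps occurs here. We quote only the theorem of \cite{FJM02} and standard Sobolev inequalities.

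The closest later work is \cite{CY26a,CY26b}, where Chen and Yao reach the sharp exponent $4/3$ for negatively curved surfaces that have a global asymptotic chart and a uniformly positive equilibrium stress. Where it applies, that result is stronger than Theorem \ref{t1}. However, such a chart does not exist in case (a), nor on a band around a catenoid in case (b). A $C^2$ chart of this kind also forces $\Pi\in C^1$ \cite[Section 2]{CY26b}, which may fail in case (c).

From \cite{CY26a,CY26b} we take the one-sided strain bound \eqref{one}, the idea of integrating it from both ends of a curve, and the $L^1$ estimates on minimal surfaces. The passage from the surface to the shell follows \cite[Section 3]{CY26b}; an interpolation inequality like Lemma \ref{interp} is due to Harutyunyan \cite{Har}. Lemma \ref{large} refines the integration along rulings in \cite[Lemma 4.9]{CY25}, and the determinant in Lemma \ref{tang} is suggested by the linear theory \cite{YaoP}.

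The main new step is to test the strain against the normal displacement cut off at a small height (Lemma \ref{normal}). This handles the quadratic term at all energies at once, and it works when $\kappa=0$. After that, a crude bound on the tangential displacement is enough.

Sections 2 and 3 contain the lemmas, and the theorems are proved in Section 4.

\section{Interpolation and Transport Inequalities}

Constants $C$ depend only on the surface. We write $Z(f)$ for the derivative of a function $f$ along $Z$, and $D$ for the covariant differential on $S$. A \emph{test function} is a Lipschitz function with compact support in $S$.

We use the rigidity theorem in the following form \cite{FJM02,FJM06}. If $\Omega\subset\R^3$ is a bounded Lipschitz domain and $y\in W^{1,2}(\Omega,\R^3)$, then some $R\in\SO(3)$ satisfies
$$\|\nabla y-R\|_{L^2(\Omega)}\le C_\Omega\|\dist(\nabla y,\SO(3))\|_{L^2(\Omega)}.$$
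The constant is invariant under dilations, and it is uniform over uniformly bi-Lipschitz images of $\Omega$.

For small $h$ we identify $S_h$ with $S\times(-h,h)$; the two volume elements are comparable. For $u\in\H^1_0(S_h,\R^3)$, almost every slice $u^t(x)=u(x+tn(x))$ belongs to $W_0^{1,2}(S,\R^3)$. With $P=I-n\otimes n$, and with surface differentials extended by zero on $n$,
\begin{equation}\label{slice}
du^t=\nabla u\,(P+t\nabla n).
\end{equation}

\begin{lem}\label{interp}
Let $u\in\H^1_0(S_h,\R^3)$ with $h$ small. With norms in $L^2(S_h)$, put $\E=\|\dist(\nabla u+I,\SO(3))\|+h\|\nabla u\|$. Then
$$\|\nabla u\|^2\le C\big(h^{-1}\|u\|\,\E+\E^2\big).$$
\end{lem}

\begin{proof}
Extend $u$ by zero across the lateral boundary. Take a maximal $h$-separated set $\{x_j\}\subset\bar S$, and let $B_j\subset M$ be the graph over the disc of radius $2h$ in $T_{x_j}M$. The $B_j$ have bounded overlap and carry a partition of unity $\chi_j$ on $\bar S$ with $|d\chi_j|\le C/h$. The rigidity theorem for ${\rm id}+u$ on the cells $(B_j)_h$ gives rotations $R_j$, with a uniform constant. Put $G=\sum\chi_j(R_j-I)$. Then
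$$G-\nabla u=\sum\chi_j(R_j-I-\nabla u),\qquad dG=\sum(R_j-I-\nabla u)\otimes d\chi_j.$$
By \eqref{slice}, it follows that $\|du^t-GP\|+h\|dG\|+h\|G\|\le C\E$. Integration by parts on each slice gives
$$\|du^t\|^2\le C\Big|\int_{-h}^h\!\int_S\<du^t,GP\>\Big|+C\E\|du^t\|\le Ch^{-1}\|u\|\,\E+C\E\|du^t\|.$$
A rotation preserves cross products, so $|R-I|\le C|(R-I)P|$ for $R\in\SO(3)$. Applying this at each point to a rotation nearest to $\nabla u+I$ gives $\|\nabla u\|\le C(\|du^t\|+\E)$. The lemma follows.
\end{proof}

In the next lemma, $\dv Z\le K$ means that $-\int_SZ(F)\le K\int_SF$ for all test functions $F\ge0$.

\begin{lem}\label{trans}
Let $Z$ be a bounded tangent field and $\phi$ a locally Lipschitz function on $S$. Suppose that $|\phi|\le K$, $Z(\phi)\ge1/K$ and $\dv Z\le K$.

{\rm(i)} For $\lambda\ge2K^2$ and every test function $F\ge0$,
$$\int_Se^{-\lambda\phi}F\le\frac{2K}\lambda\int_Se^{-\lambda\phi}Z(F).$$

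{\rm(ii)} Suppose also that $\dv(-Z)\le K$. If a test function $f$ satisfies $Z(f)\le q+K|f|$, then $\|f\|_{L^2(S)}\le C_K\|q\|_{L^2(S)}$.
\end{lem}

\begin{proof}
For (i), test $\dv Z\le K$ with $e^{-\lambda\phi}F$. For (ii), take $F=f_+^2$ and $\lambda=8K^2$ in (i). This gives $K\int e^{-\lambda\phi}f_+^2\le\int e^{-\lambda\phi}f_+q$, which bounds $f_+$. Replacing $(Z,\phi,f)$ by $(-Z,-\phi,-f)$ bounds $f_-$.
\end{proof}

We now supply the vector fields. The straightness of the rulings in case (a) is classical \cite{HN}; we include the argument because $M$ is only $C^2$.

\begin{lem}\label{rul}
In cases {\rm(a)} and {\rm(c)} there is a $C^1$ unit tangent field $T$, on $S$ or on a double cover of $S$, such that $\nabla_TT=0$ and, for test functions $f$,
\begin{equation}\label{T}
T(f)\le q\quad\Longrightarrow\quad\|f\|_{L^2}\le C\|q\|_{L^2}.
\end{equation}
In case {\rm(a)} we also have $\nabla_Tn=0$ and $\dv(kT)=0$ weakly, where $k=\tr\Pi$.
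\end{lem}

\begin{proof}
In case (c), take $T=\delta/|\delta|$ and apply Lemma \ref{trans} with $Z=T$ and $\phi=\<x,T\>$, for which $T(\phi)=1$.

In case (a), the $C^1$ map $n$ has rank one. So there are local $C^1$ coordinates $x(s,r)$ in which $n=\nu(s)$ and $|\nu'|=1$. The function $p=\<x,n\>$ satisfies $p_r=0$ and $p_s=\<x,\nu'\>$. Each curve $s={\rm const}$ thus lies in the two planes $\<x,\nu(s)\>=p(s)$ and $\<x,\nu'(s)\>=p'(s)$, and is a segment. Its unit direction $T$ is parallel to $x(s,r_2)-x(s,r_1)$, hence $C^1$. It is defined globally up to sign. The field $|k|T=\pm n\times Ds$ is a rotated gradient and so is divergence free. Apply Lemma \ref{trans} with $Z=|k|T$ and $\phi=\<x,T\>$.
\end{proof}

Lifting to a double cover only doubles every integral, so we shall regard $T$ as a field on $S$.

For case (b), we recall what the four types of non-characteristic region in \cite{YaoH} have in common; the first type is that of \cite{YaoL}. The closure of $\tilde S$ is the image of an embedding $\alpha(t,s)$ of a closed rectangle, or of a closed cylinder with $t$ periodic. Finitely many seams $t=t_j$, possibly none, cut it into closed pieces. On each piece $\alpha$ is a $C^1$ immersion and $\Pi(\alpha_t,\alpha_t)\ne0$. At a point of a seam, let $\beta,\gamma$ be the left and right limits of $\alpha_t$, let $\zeta=\alpha_s$, and write $\Pi_{\beta\gamma}=\Pi(\beta,\gamma)$, and so on. Then $\Pi_{\zeta\zeta}\ne0$ and one of the following holds:
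$$\begin{array}{llll}
({\rm H1})&\Pi_{\beta\beta}\Pi_{\gamma\gamma}>0,&\Pi_{\beta\gamma}\Pi_{\gamma\gamma}\ge0;&\\
({\rm H2})&\Pi_{\beta\beta}\Pi_{\gamma\gamma}>0,&\Pi_{\beta\gamma}\Pi_{\gamma\gamma}<0,&\Pi_{\zeta\gamma}\Pi_{\gamma\gamma}>0;\\
({\rm H3})&\Pi_{\beta\beta}\Pi_{\gamma\gamma}<0,&\Pi_{\zeta\zeta}\Pi_{\gamma\gamma}>0,&\Pi_{\zeta\gamma}\Pi_{\gamma\gamma}\ge0;\\
({\rm H4})&\Pi_{\beta\beta}\Pi_{\gamma\gamma}<0,&\Pi_{\zeta\zeta}\Pi_{\gamma\gamma}<0,&\Pi_{\zeta\beta}\Pi_{\zeta\zeta}<0.
\end{array}$$

\begin{lem}\label{asym}
In case {\rm(b)}, the two asymptotic line fields are spanned by unit fields $Z_1,Z_2$ to which Lemma \ref{trans}{\rm(i)} applies with the same function $\phi=s$.
\end{lem}

\begin{proof}
The asymptotic directions are the eigendirections of $Z\mapsto n\times\nabla_Zn$ for the eigenvalues $\pm\sqrt{-\kappa}$. So they form two $C^1$ line fields on $\bar S$. Neither contains $\alpha_t$, so we can orient them on each piece so that $Z_i(s)\ge1/K$. If there are no seams, we are done.

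At a point of a seam, take an asymptotic basis $a_1,a_2$ with $\zeta=a_1+a_2$. In this basis $\Pi(x,y)$ is a multiple of $x_1y_2+x_2y_1$. Since $\alpha$ is an embedding, $\beta$ and $\gamma$ point to the same side of the seam, and we number the basis so that $\beta_1>\beta_2$ and $\gamma_1>\gamma_2$. Now (H1) gives $\beta_i\gamma_i>0$, each of (H2) and (H3) gives $\gamma_i>0$, and (H4) gives $\beta_i<0$, for $i=1,2$. Thus $\beta_i>0>\gamma_i$ never occurs.

The vectors $a_1,-a_2$ cross the seam in the sense of increasing $t$. The derivatives of $s$ along them have the signs of $-\beta_2,-\beta_1$ before the seam and of $-\gamma_2,-\gamma_1$ after it. So they never pass from negative to positive. Hence $Z_i$ is either continuous at the seam or points towards it from both sides. In both cases the seam contributes a nonpositive measure to $\dv Z_i$.
\end{proof}

\section{Rigidity Estimates on the Middle Surface}

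In this section one of (a), (b), (c) holds, $v\in C^2_c(S,\R^3)$, and $\|\cdot\|$ is the norm of $L^2(S)$. Write
$$v=W+wn,\qquad w=\<v,n\>,\qquad E=\|\vare\|,\qquad X=\|dv\|.$$
Then $E\le X$. By Poincar\'e's inequality, the $W^{1,2}$ norms of $v$, $W$ and $w$ are at most $CX$.

The linear strain $\Up=\sym DW+w\Pi$ satisfies $\Up(Z,Z)=\<\nabla_Zv,Z\>$. For a unit vector $Z$ we have $1+\Up(Z,Z)\le|Z+\nabla_Zv|$, and so
\begin{equation}\label{one}
\Up\le\vare g.
\end{equation}
Expanding $|Z+\nabla_Zv|^2$ gives
\begin{equation}\label{two}
-2\vare\le2\Up(Z,Z)+|\nabla_Zv|^2\le2\vare+\vare^2.
\end{equation}
In cases (a) and (c), put $U=\<v,T\>$. Then $T(U)=\Up(T,T)\le\vare$, so \eqref{T} gives
\begin{equation}\label{U}
\|U\|\le CE.
\end{equation}
In case (b) we have instead
\begin{equation}\label{tr}
\int_S\tr\Up=\int_S\dv W=0.
\end{equation}

\begin{lem}\label{large}
The function $m=|v|^2/(1+|v|)$ satisfies $\|m\|\le CE$.
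\end{lem}

\begin{proof}
In cases (a) and (c), let $\rho=\<x,T\>+1+\sup_S|x|$, so that $\nabla_T(\rho T)=T$. The test function $f=|\rho T+v|-\rho$ is the change in the distance to the point $x-\rho T$, which is fixed along each ruling. It satisfies
$$T(f)\le|T+\nabla_Tv|-1\le\vare,$$
so $\|f\|\le CE$. Since $|v|^2=f^2+2\rho(f-U)$ and $|f|\le|v|$, we have $m\le C(|f|+|U|)$. Now use \eqref{U}.

In case (b), sum \eqref{two} over an orthonormal basis and integrate. By \eqref{tr}, $X^2\le C(E+E^2)\le CE(1+X)$. Sobolev's inequality then gives
$$\|m\|\le\min\{\|v\|,\|v\|_{L^4}^2\}\le C\min\{X,X^2\}\le CE.$$
\end{proof}

In particular $v=0$ if $E=0$. From now on we assume $0<E\le X$.

\begin{lem}\label{normal}
$\|v\|^2\le C\big(\|W\|X+E^{2/3}X^{4/3}\big)$.
\end{lem}

\begin{proof}
By approximating $2\Pi/|\Pi|^2$, fix a symmetric $C^1$ tensor field $\sigma$ on $\bar S$ with $\<\sigma,\Pi\>\ge1$. For $0<\eta\le1$, let $w_\eta=\max\{-\eta,\min\{w,\eta\}\}$. By \eqref{one} and \eqref{two}, $|\Up|\le C(\vare+|dv|^2)$. Hence
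\begin{align*}
\int_Sww_\eta\le\int_Sw_\eta\<\sigma,w\Pi\>&=\int_Sw_\eta\<\sigma,\Up\>+\int_S\<W,\dv(w_\eta\sigma)\>\\
&\le C\big(EX+\eta X^2+\|W\|X\big).
\end{align*}
Where $|w|>\eta$ we have $|w|\le2m/\eta$, so $w^2\le ww_\eta+4m^2/\eta^2$ everywhere. By Lemma \ref{large},
$$\|w\|^2\le C\big(EX+\eta X^2+\|W\|X+E^2/\eta^2\big).$$
Take $\eta=(E/X)^{2/3}$, and use $E\le X$ and $\|W\|^2\le C\|W\|X$.
\end{proof}

\begin{lem}\label{tang}
$\|W\|^2\le CEX$.
\end{lem}

\begin{proof}
{\bf Case (a).} Put $Y=n\times T$ and $V=\<v,Y\>$. The frame $T,Y,n$ is constant along the rulings, and $\nabla_Yn=kY$. Let $\psi=T(V)-\Up(T,Y)$ be the skew part of the tangential gradient of $v$. The determinant of that gradient is
$$\<n,\nabla_Tv\times\nabla_Yv\>=\det\Up+\psi^2.$$
Stokes' theorem for the $1$-form $\<n,v\times dv\>$, followed by $\dv(kT)=0$, gives
\begin{align*}
2\int_S(\det\Up+\psi^2)&=\int_Sk\<Y,v\times\nabla_Tv\>\\
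&=\int_Sk\big(wT(U)-UT(w)\big)=-2\int_SkU\,T(w).
\end{align*}
By \eqref{U}, the right side is at most $CEX$. Both eigenvalues of $\Up$ are at most $\vare$, so $\det\Up\ge-\vare|\Up|\ge-\vare|dv|$. Therefore $\|\psi\|^2\le CEX$.

For $0<\ell\le1$, evaluating \eqref{one} on $T+\ell Y$ gives
$$T(U+2\ell V)\le2\vare+2\ell|\psi|+\ell^2|dv|.$$
By \eqref{T} and \eqref{U}, $\|V\|\le C(E/\ell+\|\psi\|+\ell X)$. Take $\ell=(E/X)^{1/2}$.

\medskip
{\bf Case (b).} Since $\vare g-\Up\ge0$, we have $|\Up|\le4\vare-\tr\Up$. So $\|\Up\|_{L^1}\le CE$ by \eqref{tr}. Let $Z_i$ be the fields of Lemma \ref{asym}. The functions $F_i=|\<v,Z_i\>|$ do not depend on the signs of the $Z_i$, so they are test functions. Off the seams $\nabla_{Z_i}Z_i$ is bounded and tangent to $S$, and hence
$$Z_i(F_i)\le|\Up|+C(F_1+F_2).$$
Apply Lemma \ref{trans}(i), sum over $i$, and fix $\lambda$ large enough to absorb the last term. This gives $\|W\|_{L^1}\le CE$. By Nash's inequality in two dimensions,
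$$\|W\|^2\le C\|W\|_{L^1}\|W\|_{W^{1,2}}\le CEX.$$

{\bf Case (c).} We integrate along the second asymptotic direction. It is only continuous, so we smooth it first. Extend $c,\delta$ as $C^2$ curves and mollify them with an even kernel of width $\ell$, obtaining $\hat c,\hat\delta$ and $\hat\omega=\hat c+r\hat\delta$. Then
$$|\hat\delta-\delta|\le C\ell^2,\qquad|\hat c'-c'|+|\hat\delta'-\delta'|\le C\ell.$$
The second derivatives of $\hat c,\hat\delta$ are bounded by $C$, and the third by $C/\ell$. Since $\kappa<0$, the vectors $\omega_s,\delta,\delta'$ form a basis of $\R^3$ on the closed rectangle. So there is $\ell_0\in(0,1]$ such that, for $\ell\le\ell_0$, Cramer's rule gives
$$\hat\omega_{ss}=p\,\hat\omega_s+q\,\hat\delta-2b\,\hat\delta',\qquad|p|+|q|+|b|+|b_r|+\ell|b_s|\le C.$$
The field $Z=\partial_s+b\,\partial_r=\omega_s+b\delta$ on $S$ has $Z(s)=1$ and $|\dv Z|\le C$. The vector $A=\hat\omega_s+b\hat\delta$ satisfies
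$$|A-Z|\le C\ell,\qquad\nabla_ZA=pA+\big(q-pb+Z(b)\big)\hat\delta.$$
For $f=\<v,A\>$, inequality \eqref{one} therefore gives
$$Z(f)\le C\big(\vare+\ell|dv|+|f|+|U|/\ell+\ell|v|\big).$$
By Lemma \ref{trans}(ii) and \eqref{U}, $\|f\|\le C(E/\ell+\ell X)$. Since $|W|\le C(|U|+|f|+\ell|v|)$, the same bound holds for $\|W\|$. Take $\ell=\ell_0(E/X)^{1/2}$.
\end{proof}

\section{Proofs of Main Results}

\noindent{\bf Proof of Theorem \ref{t3}.}
Both sides of \eqref{surf} are continuous on $W^{1,2}_0(S,\R^3)$, so we may take $v\in C^2_c(S,\R^3)$. Lemmas \ref{normal} and \ref{tang}, with $E\le X$, give $\|v\|^2\le CE^{1/2}X^{3/2}$. This is \eqref{surf} with $\vartheta=1/4$.

Under the assumptions of Theorem \ref{t2}, $dT$ is bounded. Indeed, either $T$ is an eigenvector of the $C^1$ tensor $\Pi$ for a simple eigenvalue, or the proof of Lemma \ref{rul} applies on a neighbourhood of $\bar S$. Let $Y,V$ be as in case (a) of Lemma \ref{tang}. For $\ell$ below some $\ell_0\le1$, Lemma \ref{trans}(ii) applies to $Z=T+\ell Y$ and $\phi=\<x,T\>$, uniformly in $\ell$. The vector $\nabla_ZZ=\ell\nabla_YZ$ has length at most $C\ell$, and its normal component is $-k\ell^2$. So $f=\<v,Z\>=U+\ell V$ satisfies
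$$Z(f)\le2\vare+C\ell|W|+C\ell^2|w|\le2\vare+C\big(|f|+|U|+\ell^2|v|\big).$$
Hence $\|W\|\le C(E/\ell+\ell\|v\|)$. Take $\ell=\ell_0(E/X)^{1/3}$ and put $B=E^{1/3}X^{2/3}$. Lemma \ref{normal} becomes $\|v\|^2\le C(B^2+B\|v\|)$, and so $\|v\|\le CB$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorems \ref{t1} and \ref{t2}.}
Norms are now those of $L^2(S_h)$, and $\E$ is as in Lemma \ref{interp}. By \eqref{slice}, the stretch \eqref{eps} of the slice $u^t$ is at most $\dist(\nabla u+I,\SO(3))+Ch|\nabla u|$. Square \eqref{surf} for $u^t$ and integrate in $t$. H\"older's inequality gives
$$\|u\|\le C\E^{\vartheta}\|\nabla u\|^{1-\vartheta}.$$
Since $\E\le2\|\nabla u\|$, Lemma \ref{interp} yields $\|\nabla u\|^2\le Ch^{-1}\E^{1+\vartheta}\|\nabla u\|^{1-\vartheta}$. Thus
$$\|\nabla u\|\le Ch^{-1/(1+\vartheta)}\|\dist(\nabla u+I,\SO(3))\|+Ch^{\vartheta/(1+\vartheta)}\|\nabla u\|.$$
For small $h$ the last term is absorbed, and \eqref{main} holds with $\mu=2/(1+\vartheta)$. This equals $8/5$ for $\vartheta=1/4$ and $3/2$ for $\vartheta=1/3$. \hfill$\Box$

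\end{document}
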